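\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}

\title{A short construction of homogeneous\\ HKT and QKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Opfermann and Papadopoulos that
Joyce's homogeneous spaces $(G/K)\times U(1)^m$ carry HKT structures.
Integrability is read off from the invariance of the torsion three-form:
in a suitable basis, three $(1,0)$ vectors either commute or have positive
total weight under some generator of $G$. The proof needs no structure
constants, no Dynkin diagrams and no results on homogeneous complex
manifolds. The method also yields the homogeneous KT and QKT spaces.
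Inequivalent HKT structures are told apart by the lengths of the closed
orbits of their Lee vector fields.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold with a Riemannian metric $B$, and let $\nabla$ be a
metric connection whose torsion $T$ defines a three-form
\begin{equation}
H(X,Y,Z)=B(T(X,Y),Z)\ .
\end{equation}
Together with a parallel, orthogonal, integrable complex structure $I$,
these data form a K\"ahler structure with torsion (KT). They form a
hyper-K\"ahler structure with torsion (HKT) \cite{hkt} if there are three
such complex structures satisfying
\begin{equation}
I_rI_s=-\delta_{rs}+\epsilon_{rst}I_t\ .
\label{quat}
\end{equation}
For a quaternionic K\"ahler structure with torsion (QKT) \cite{qkt,ps} one
asks that $\nabla$ preserve a rank three bundle of endomorphisms, locally
spanned by orthogonal almost complex structures $J_r$ obeying
(\ref{quat}), and that $H$ have type $(2,1)+(1,2)$ for each $J_r$.

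HKT structures on compact groups were discovered by Spindel, Sevrin, Troost
and Van Proeyen \cite{spin} in a study of supersymmetric sigma models.
Joyce \cite{joy} constructed hyper-complex structures on groups and coset
spaces by iterating a decomposition which goes back to Wolf \cite{wolf}. He
proved integrability by identifying each $I_r$ with one of the complex
structures that Samelson \cite{sam} and Wang \cite{wang} attach to systems
of positive roots. Opfermann and Papadopoulos \cite{op} then showed, with a
Chevalley basis and extended Dynkin diagrams, that Joyce's spaces are HKT.
Their main theorem \cite[Theorem 4]{op} adds that there are infinitely many
inequivalent structures when the decomposition has more than one level.
Grantcharov and Poon \cite{gp} shortened the metric part of the argument
for groups, quoting integrability from \cite{joy}. Smilga \cite{smi} gave a
simplified direct proof, which checks Samelson's structure on triples of
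roots and then obtains the other two complex structures by a sequence of
automorphisms. The converse problem is treated in \cite{bgp,dt}, and all
invariant HKT metrics on these spaces are determined in \cite{bm}, where
integrability is again quoted from \cite{joy,wang}.

The purpose of this paper is to prove the theorem of \cite{op},
integrability included, in a simpler way. We keep Joyce's decomposition and
endomorphisms and the metric and connection of \cite{op}, and we deduce
hermiticity from the invariance of the metric as in \cite{gp}. We also use
the familiar fact \cite{spin,smi} that integrability amounts to the
vanishing of the $(3,0)$ part of $H$. The simplification lies in the proof
of this vanishing, which takes a few lines. Given three $(1,0)$ vectors, we
act on them with one generator from the earliest level that occurs among
them. Their weights have a positive sum, so the invariant form $H$ vanishes
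on them. Positivity is also what underlies Joyce's use of Samelson's
theorem. Here, however, we do not have to construct a positive root system
adapted to $I_r$, to show that the $(1,0)$ vectors span a sub-algebra, or
to compute any bracket between different levels. All the complex structures
are handled at once, and coset spaces need no more work than groups. The
inequivalence statement, which in \cite{op} rests on a count of parameters,
is proved here by means of an invariant.

The plan is the following. Section two collects the facts that we use. In
section three we illustrate the method on KT spaces. In section four we
construct the HKT structures. In section five we count the $U(1)$ factors
and the inequivalent structures, which completes the proof of the main
result, Theorem \ref{main}. Section six deals with QKT spaces, and section
seven contains concluding remarks.

\section{Lie groups and homogeneous spaces}

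Throughout, $G$ is a compact connected Lie group and $B$ is any
$\Ad(G)$-invariant inner product on its Lie algebra $\g g$. A superscript
$c$ denotes complexification, and all forms are extended complex
multilinearly. Every sub-algebra of $\g g$ is the orthogonal sum of its
centre and its semi-simple part. We shall need three textbook properties of
the highest root $\psi$ of a simple Lie algebra \cite[\S 10.4]{hum}: no
root is longer than $\psi$; $\alpha\cdot\psi\geq0$ for every simple root
$\alpha$; and every simple root occurs in $\psi$ with a positive integer
coefficient.

Let $K$ be a closed subgroup and $\g m=\g k^\perp$. The
$\Ad(K)$-invariant tensors on $\g m$ correspond to the $G$-invariant
tensors on $G/K$. These are parallel for the canonical connection $\nabla$,
whose torsion is $T(X,Y)=-[X,Y]_{\g m}$ \cite[Ch.~X, \S 2]{kn}. So $B$
induces a parallel metric, and $H$ is the restriction to $\g m$ of the
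invariant three-form
\begin{equation}
H(X,Y,Z)=-B([X,Y],Z)
\label{torsion}
\end{equation}
on $\g g$.

Let $I$ be an invariant almost complex structure, with $+i$ eigenspace
$\g m^{1,0}\subset\g m^c$. If $X,Y$ are $(1,0)$ vector fields, then so are
the first two terms on the right of
$[X,Y]=\nabla_XY-\nabla_YX-T(X,Y)$. Hence $I$ is integrable exactly when
\begin{equation}
T(\g m^{1,0},\g m^{1,0})\subset\g m^{1,0}\ .
\label{int0}
\end{equation}
If $I$ is orthogonal, then $\g m^{1,0}$ is its own $B$-annihilator in
$\g m^c$, and (\ref{int0}) becomes
\begin{equation}
H(X,Y,Z)=0\quad\hbox{for all } X,Y,Z\in\g m^{1,0}\ .
\label{int}
\end{equation}

For $h\in\g g$, we say that $X\in\g g^c$ has \emph{$h$-weight} $\lambda$ if
$[h,X]=i\lambda X$. If $X,Y,Z$ have $h$-weights $\lambda,\mu,\nu$, the
invariance of $H$ under $\ad h$ reads
\begin{equation}
(\lambda+\mu+\nu)\,H(X,Y,Z)=0\ .
\label{rule}
\end{equation}
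All our integrability statements come from this identity.

\section{Homogeneous KT spaces}

Let $C$ be the centralizer of a torus in $G$. It is connected, and its Lie
algebra is $\g c=\ker\ad h$ for a generic generator $h$ of the torus.
Suppose that $K\subset C$, that $[\g c,\g c]\subset\g k$ and that $G/K$ has
even dimension. Then $\g m=\g a\oplus\g c^\perp$, where
$\g a=\g c\cap\g k^\perp$ is central in $\g c$.

Let $I$ be $+i$ on vectors of positive $h$-weight and $-i$ on those of
negative $h$-weight. Conjugation reverses weights and $B$ pairs only
opposite weights, so this is an orthogonal complex structure on
$\g c^\perp$. Extend it by any orthogonal complex structure on $\g a$. The
result is invariant, because $\Ad(K)$ fixes $h$ and every vector of $\g a$.
Three weight vectors in $\g m^{1,0}$ either have positive total weight, or
all lie in $\g a^c$ and commute. In both cases $H$ vanishes on them, and we
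recover the structures of \cite[Theorem 2]{op}:

\begin{theorem}
For every invariant metric $B$ and every orthogonal complex structure on
$\g a$, the triple $(B,\nabla,I)$ is a KT structure on $G/K$.
\end{theorem}

\section{Homogeneous HKT spaces}

We begin with Joyce's decomposition. Put $\g b_0=\g g$. If $\g b_{k-1}$ is
not Abelian, choose a highest root $\psi_k$ of one of its simple ideals.
Let $\g d_k\cong\g{su}(2)$ be the sub-algebra associated with $\psi_k$, and
let $\g b_k$ be the centralizer of $\g d_k$ in $\g b_{k-1}$. Since
$\g d_k=[\g d_k,\g d_k]$ and $B$ is invariant, $\g d_k$ is orthogonal to
$\g b_k$. We define $\g f_k$ by the orthogonal decomposition
\begin{equation}
\g b_{k-1}=\g b_k\oplus\g d_k\oplus\g f_k\ ,
\label{level}
\end{equation}
which is preserved by $\ad\g d_k$ and $\ad\g b_k$.

Stop at any level $l\geq1$, and let $C$ now be the connected subgroup with
Lie algebra $\g b_l$. It is closed, being the identity component of the
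centralizer of $\g d_1,\dots,\g d_l$. Take a closed subgroup $K$ with
\begin{equation}
K\subset C\ ,\qquad [\g b_l,\g b_l]\subset\g k\ .
\label{iso}
\end{equation}
Then $\g a=\g b_l\cap\g k^\perp$ is central in $\g b_l$, and
\begin{equation}
\g m=\g a\oplus\bigoplus_{k=1}^l(\g d_k\oplus\g f_k)
\end{equation}
is an orthogonal sum. In this section we assume that $\dim\g a=l+4d$ for an
integer $d\geq0$.

Regard the quaternions $\bH$ as a Lie algebra under the commutator. Choose
isomorphisms $\phi_k:\ImH\to\g d_k$ and write $q_k=\phi_k(q)$. As $q$ runs
over the unit imaginary quaternions, the vectors $q_k$ are conjugate under
$\exp\g d_k$, so they have a common length $\rho_k$. By a \emph{frame} we
mean mutually orthogonal vectors $U_1,\dots,U_l\in\g a$ with
$|U_k|=\rho_k$. Given a frame, extend $\phi_k$ to $\bH$ by $\phi_k(1)=U_k$;
it then multiplies all lengths by $\rho_k$. For $q\in\ImH$ define
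\begin{equation}
I(q)\,\phi_k(x)=\phi_k(qx)\quad(x\in\bH)\ ,\qquad
I(q)\,X=[q_k,X]\quad(X\in\g f_k)\ .
\label{def}
\end{equation}
Identify the orthogonal complement of the frame in $\g a$ isometrically
with $\bH^d$, and let $I(q)$ act there by left multiplication. The
endomorphisms $I_1,I_2,I_3$ are those of the three standard units. The
group $\Ad(C)$ fixes $\g a$ and each $\g d_k$ pointwise and preserves each
$\g f_k$. So it commutes with $I(q)$, and $I(q)$ defines an invariant tensor
on $G/K$.

We claim that for unit $q$
\begin{equation}
(\ad q_k)^2=-1\quad\hbox{on }\g f_k\ .
\label{square}
\end{equation}
By conjugation we may assume that $q_k$ is $i$ times the coroot of
$\psi=\psi_k$. A root vector $e_\beta$ of $\g b_{k-1}^c$ then has the
integer $q_k$-weight $2\beta\cdot\psi/\psi\cdot\psi$. As $\psi$ is a
longest root of its ideal, the Cauchy--Schwarz inequality shows that this
is $0$ or $\pm1$ unless $\beta=\pm\psi$. So the only possible weights in
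$\g f_k^c$ are $0$ and $\pm1$. If $X\in\g f_k^c$ has weight $0$, then
$[e_{\pm\psi},X]\in\g f_k^c$ have weights $\pm2$ and must vanish. Hence
$X\in\g b_k^c$, that is $X=0$. This proves (\ref{square}).

On $\g f_k$, polarizing (\ref{square}) gives
$I_rI_s+I_sI_r=-2\delta_{rs}$, while $[I_r,I_s]=2\epsilon_{rst}I_t$ because
$\ad\circ\,\phi_k$ is a representation. Thus (\ref{quat}) holds there. Each
$I_r$ is skew on $\g f_k$ with square $-1$, so it is orthogonal. On the
other summands both properties are those of quaternion multiplication.

It remains to verify (\ref{int}) for $I=I(q)$, where $q$ is any imaginary
unit. Let $\g p_k$ be the plane in $\g d_k$ orthogonal to $q_k$. Then
\begin{equation}
\g m=\bigoplus_{k=1}^l(\g p_k\oplus\g f_k)\ \oplus\ \g t\ ,\qquad
\g t=\g a\oplus\mathrm{span}\{q_1,\dots,q_l\}\ .
\label{split}
\end{equation}
Each of $\g p_k$, $\g f_k$, $\g t$ is preserved by $I$, and $\g t$ is
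Abelian. We assign the level $k$ to $\g p_k$ and $\g f_k$, and the level
$l+1$ to $\g t$. We have
\begin{equation}
\ad q_k=\begin{cases}
2I&\hbox{on }\g p_k\ ,\\
I&\hbox{on }\g f_k\ ,\\
0&\hbox{on all levels greater than }k\ .
\end{cases}
\label{key}
\end{equation}
The first line is the identity $[q,p]=2qp$ for imaginary $p\perp q$, and
the second is the definition of $I$. The third holds because the levels
$k+1,\dots,l$ lie in $\g b_k$, and $q_k$ belongs to the Abelian algebra
$\g t$.

Now take three $(1,0)$ vectors $X,Y,Z$. By linearity we may suppose that
each lies in one of the spaces $\g p_j^c$, $\g f_j^c$, $\g t^c$. Let $k$ be
the least of their levels. If $k\leq l$, then by (\ref{key}) those of level
$k$ have $q_k$-weight $1$ or $2$, and the others have $q_k$-weight $0$. The
sum is positive, so $H(X,Y,Z)=0$ by (\ref{rule}). If $k=l+1$, the three
vectors commute, and again $H(X,Y,Z)=0$. We have proved:

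\begin{theorem}
Let $G$ be a compact connected Lie group and let $K$ be a closed subgroup
satisfying (\ref{iso}), with $\dim\g a=l+4d$. For every invariant metric
$B$ and every frame, the endomorphisms (\ref{def}) together with $B$ and
the canonical connection form a $G$-invariant HKT structure on $G/K$.
\label{general}
\end{theorem}

Since $G$ need not be semi-simple, this includes the spaces of \cite{op} in
which $K$ mixes the central circles with the simple factors.

We remark that Joyce's larger family of hyper-complex structures comes with
the same proof. Let $d=0$ and let $U_1,\dots,U_l$ be an arbitrary basis of
$\g a$. The endomorphisms (\ref{def}) are still invariant and satisfy
(\ref{quat}), and $I$ changes only on $\g t$. Let $\g n$ be the $(1,0)$
part of $\bigoplus_k(\g p_k\oplus\g f_k)^c$. The argument above shows that
$H$ vanishes on all of $\g n\oplus\g t^c$, whose $B$-annihilator in
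$\g m^c$ is $\g n$. Since $\g n\subset\g m^{1,0}\subset\g n\oplus\g t^c$,
condition (\ref{int0}) follows.

\section{$U(1)$ factors and inequivalent HKT structures}

We first show that the dimension of the centre of $\g b_k$ exceeds that of
the centre of $\g b_{k-1}$ by at most one. Expand
$\psi=\psi_k=\sum_jn_j\alpha_j$ in the simple roots of its ideal. In
\begin{equation}
2=\sum_jn_j\,\frac{2\alpha_j\cdot\psi}{\psi\cdot\psi}
\end{equation}
the $n_j$ are positive integers and the fractions are non-negative
integers. So all but at most two simple roots of $\g b_{k-1}$ are
orthogonal to $\psi$. Together with $\psi$, these orthogonal roots span a
subspace $R$ of codimension at most one in the span of all the roots of
$\g b_{k-1}$.

Let $\g h$ be the chosen Cartan sub-algebra of $\g b_{k-1}$. The algebra
$\g b_k^c$ contains $\ker\psi\subset\g h^c$ and, by (\ref{square}), every
$e_\alpha$ with $\alpha\cdot\psi=0$. A central element of $\g b_k$ commutes
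with these and with $\g d_k$. It therefore commutes with $\g h$, lies in
$\g h$, and is annihilated by $R$. Since the centre of $\g b_{k-1}$ is the
annihilator in $\g h$ of all the roots, the bound follows.

Now let $G$ be semi-simple and let $K$ satisfy (\ref{iso}). The centre of
$\g b_l$ has dimension at most $l$, so $m=l-\dim\g a$ obeys $0\leq m\leq l$.
Replacing $G$ by $G\times U(1)^m$ leaves $\g d_k$ and $\g f_k$ unchanged and
makes $\dim\g a=l$. For the rest of this section $B$, $C$ and $\g a$ refer
to the enlarged group, and $B$ is fixed. Theorem \ref{general} then applies
to $M=(G/K)\times U(1)^m$. The group $O(\g a)\cong O(l)$ acts simply
transitively on the frames, and different frames give different structures,
because $U_k=-I(q)q_k$ for unit $q$.

We call two HKT structures \emph{equivalent} if an isometry carries the
two-sphere of complex structures $\{I(q):|q|=1\}$ of one to that of the
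other. Such a map also matches the torsions, since a hermitian manifold has
only one hermitian connection with three-form torsion \cite{gau}. The
choice of the $\phi_k$ does not affect the equivalence class. Indeed, all
automorphisms of $\g{su}(2)$ are inner, so any other choice is
$\Ad(g)\circ\phi_k$ with $g\in\exp(\g d_1\oplus\dots\oplus\g d_l)$. The map
$\Ad(g)$ fixes $\g a$ pointwise and preserves each $\g f_k$, so the effect
on (\ref{def}) is
\begin{equation}
I(q)\longmapsto\Ad(g)\,I(q)\,\Ad(g)^{-1}\ .
\label{conj}
\end{equation}
As $g$ centralizes $K$, conjugation by $g$ is an isometry of $M$ which
realizes this change. For $l=1$ the construction therefore gives at most
two classes.

For $l\geq2$ we use the vector field $V$ defined by
\begin{equation}
B(V,Z)=\sum_aH(Ie_a,e_a,IZ)\ ,\qquad I=I(q)\ ,\quad |q|=1\ ,
\end{equation}
where $\{e_a\}$ is an orthonormal basis. Up to a constant factor it is the
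Lee vector field. (For group manifolds the Lee form is studied in
\cite{fg,bfgv}, and the dependence of the hyper-complex structure on the
$U_k$ in \cite{pp}.)

To compute $V$, let $v_k(q)=\sum_a[e_a,I(q)e_a]$, summed over an
orthonormal basis of $\phi_k(\bH)\oplus\g f_k$. The map
$q_k\mapsto v_k(q)$ from $\g d_k$ to $\g b_{k-1}$ is linear and equivariant
under $\exp\g d_k$. By (\ref{level}) and (\ref{square}), $\g d_k$ is the
only copy of the adjoint representation of $\g d_k$ in $\g b_{k-1}$. Hence
$v_k(q)=c_kq_k$ by Schur's lemma. Pairing with $q_k$ and using (\ref{key}),
\begin{equation}
c_k\rho_k^2=\sum_aB([q_k,e_a],Ie_a)=4+\dim\g f_k\ .
\end{equation}
By (\ref{torsion}) we have $B(V,Z)=B(\sum_kc_kq_k,IZ)$, so $V$ is the
invariant vector field whose value at the origin is
\begin{equation}
V=\sum_{k=1}^lc_kU_k\in\g a\ .
\end{equation}
It does not depend on $q$, so equivalences preserve it. The $c_k$ are
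positive and independent of the frame. By rotating the frame we can thus
point $V$ in any direction of $\g a$.

By (\ref{iso}), $C/K$ is a torus with Lie algebra $\g a$, so
\begin{equation}
\Lambda=\{X\in\g a:\exp X\in K\}
\label{lattice}
\end{equation}
is a lattice of rank $l$. Point $V$ along a primitive vector
$\xi\in\Lambda$. Every integral curve $t\mapsto g\exp(tV)K$ is then a
circle of length $|\xi|$, and this length is an invariant of the
equivalence class. A lattice of rank at least two has primitive vectors of
arbitrarily large length. Together with section four this gives
\cite[Theorems 3 and 4]{op}:

\begin{theorem}
Let $G$ be a compact, connected, semi-simple Lie group, and let $K$ be a
closed subgroup satisfying (\ref{iso}) at a level $l\geq1$. Then
$m=l-\dim(\g b_l/\g k)$ lies between $0$ and $l$, and
$M=(G/K)\times U(1)^m$ has a family of homogeneous hyper-complex structures
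parameterized by $GL(l,\bR)$. For each invariant metric on
$G\times U(1)^m$, a subfamily parameterized by $O(l)$ is HKT with respect
to the induced metric and the canonical connection. This subfamily contains
infinitely many inequivalent HKT structures if $l>1$, and at most two if
$l=1$.
\label{main}
\end{theorem}

As in the count of \cite{op}, finiteness for $l=1$ refers to this
construction with the metric held fixed. Some such restriction is
necessary, since the metric can always be rescaled.

\section{Homogeneous QKT spaces}

The passage to QKT spaces follows \cite{joy,op}. Let $G/K$ be as in Theorem
\ref{general} with $d=0$. (This is implicit in \cite{op}, where $U(2)$ is
required to rotate the complex structures.) The diagonal map
\begin{equation}
\Phi=\phi_1+\dots+\phi_l:\ \bH\cong\g u(2)\longrightarrow\g g
\end{equation}
is an embedding of Lie algebras whose image is fixed by $\Ad(K)$. So
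$L=K\exp\Phi(\bH)$ is a subgroup. Suppose that $U=\Phi(1)=\sum_kU_k$ is
\emph{rational}, meaning that it is a real multiple of a vector of the
lattice (\ref{lattice}). This holds for a dense set of frames, since
rotating the frame rotates $U$. Then $K\exp(\bR U)$ and $\exp\Phi(\ImH)$
are compact, and $L$ is closed.

Since $I(q)\Phi(x)=\Phi(qx)$, the tangent space
$\tilde{\g m}=\g m\cap\Phi(\bH)^\perp$ of $G/L$ is preserved by each $I_r$.
Let $J_r$ be the restriction. The subgroup $K\exp(\bR U)\subset C$ commutes
with the $J_r$. For $g=\exp\Phi(p)$ with $p\in\ImH$ we have
$\Ad(g)\phi_k(x)=\phi_k(e^pxe^{-p})$ for all $k$, so (\ref{conj}) sends
$I(q)$ to $I(e^pqe^{-p})$. The span of the $J_r$ is therefore
$\Ad(L)$-invariant. It defines a bundle of endomorphisms associated with
$G\to G/L$, and the canonical connection preserves it.

The torsion of $G/L$ is the restriction of the same form (\ref{torsion}).
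It has type $(2,1)+(1,2)$ because
$\tilde{\g m}^{1,0}\subset\g m^{1,0}$. In \cite{op} this condition is
written as the vanishing of an $Sp(1)$-covariant Nijenhuis tensor. The two
versions agree, as one sees by choosing the local triple $J_r$ to be
parallel at a given point and applying the derivation of (\ref{int}) there.
We obtain \cite[Theorem 7]{op}:

\begin{theorem}
Let $G/K$ be as in Theorem \ref{general} with $d=0$. For every frame with
$U$ rational, $G/L$ carries a homogeneous QKT structure whose metric is
induced by $B$ and whose connection is the canonical one.
\end{theorem}

\section{Conclusions}

The HKT property of Joyce's spaces rests on two elementary facts. A highest
root is long, which gives (\ref{square}) and with it the quaternion
relations and hermiticity. The torsion is invariant, which together with
(\ref{key}) gives integrability. The action of the later levels on the
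earlier ones never has to be computed, and the classification of simple Lie
algebras plays no part. Dynkin diagrams remain the natural tool for listing
the spaces; for such lists, and for the twistor spaces of the QKT examples,
we refer to \cite{op}.

\end{document}
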